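\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathfrak P}}
\def\T{{\mathcal T}}
\def\DD{{\mathcal D}}
\def\Fr{\mathrm{Fr}}
\def\Gal{\mathrm{Gal}}
\def\ord{\mathrm{ord}}
\def\mult{\mathrm{mult}}
\def\HH{\mathrm{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Exotic Tate classes]{Exotic Tate classes on powers of abelian varieties over finite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an abelian variety of dimension $g$ over a finite field. Answering a question of Kedlaya, Zarhin showed that if there is an exotic Tate class on some power of $X$, then there is one on $X^{2N}$, where $N$ depends on $g$ alone. We give a short proof with an explicit $N$. It rests on one application of the pigeonhole principle, which extracts a short multiplicative relation between Frobenius eigenvalues from any long one.
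\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k=\F_q$ of characteristic $p$ and an abelian variety $X$ over $k$ of dimension $g\ge 1$. The Frobenius endomorphism $\Fr_X$ has a monic characteristic polynomial $\mathcal{P}_X(t)\in\Z[t]$ of degree $2g$. Denote by $L$ its splitting field over $\Q$, by $R_X\subset L$ the set of its roots, and by $\mult_X(\alpha)$ the multiplicity of a root $\alpha$. Weil proved that every $\alpha\in R_X$ has absolute value $\sqrt q$ under every embedding $L\hookrightarrow\C$ \cite[Sect.~21]{Mumford}. In particular $q/\alpha$, being the complex conjugate of $\alpha$, is again a root.

We describe multiplicative relations between the roots in the terminology of Zarhin \cite{Zarhin}. All functions on $R_X$ take integer values, and inequalities between them are meant pointwise.

\begin{defn}
A function $e\colon R_X\to\Z$ is
\begin{itemize}
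\item[(i)] {\bf admissible} of {\bf degree} $\deg(e)=d\in\Z$ if $\prod_{\alpha\in R_X}\alpha^{e(\alpha)}=q^d$;
\item[(ii)] {\bf trivial} if $e(\alpha)=e(q/\alpha)$ for all $\alpha$, and $e(\alpha)$ is even whenever $\alpha^2=q$;
\item[(iii)] {\bf reduced} if it is nonnegative and admissible of positive degree, $e(\alpha)e(q/\alpha)=0$ whenever $\alpha^2\ne q$, and $e(\alpha)\le 1$ whenever $\alpha^2=q$.
\end{itemize}
\end{defn}

Taking absolute values in (i) gives
\begin{equation}
\label{degree}
2\deg(e)=\sum_{\alpha\in R_X}e(\alpha).
\end{equation}
Throughout the paper,
$$M=(2g)!,\qquad N=N(g)=g\,(4gM^3)^{2g}.$$
Our purpose is to give a simple proof of the two main results of \cite{Zarhin}, namely Theorems 1.4 and 1.8 there, with this value of $N$.

\begin{thm}
\label{mainRelation}
If some admissible function on $R_X$ is nontrivial, then there is a reduced function on $R_X$ of degree at most $N$.
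\end{thm}

A Tate class is {\sl exotic} if it lies outside the algebra generated by divisor classes; see Section \ref{TateProof} for details.

\begin{thm}
\label{mainTate}
Suppose that, for some $n\ge1$ and some prime $\ell\ne p$, there is an exotic $\ell$-adic Tate class on $X^n$. Then, for every prime $l\ne p$, there is an exotic $l$-adic Tate class on $X^{2N}$.
\end{thm}

The same argument yields the other two theorems of that paper, \cite[Theorems 1.10 and 1.11]{Zarhin}, with $2N$ as the bound $H(g)$. The second of them is stated there under the hypothesis that $R_X$ generates a torsion-free subgroup of $L^*$. We do not need this hypothesis.

\begin{thm}
\label{generation}
\begin{itemize}
\item[]
\item[(i)] Every nonnegative admissible function on $R_X$ is a sum of nonnegative admissible functions of degree at most $N$.
\item[(ii)] For every $n\ge1$ and every prime $\ell\ne p$, the $\Q_\ell$-algebra of Tate classes on $X^n$ is generated by classes of dimension at most $2N$.
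\end{itemize}
\end{thm}

\begin{rem}[Earlier proofs]
Up to roots of unity, the relations between the numbers $\alpha^2/q$ are the integer solutions of a linear system whose coefficients are $p$-adic valuations. This description goes back to Zarhin \cite{ZarhinInv} and Serre \cite{Serre}, and it underlies Serre's finiteness theorem for Frobenius tori (see \cite[Lemma 4.1]{Chen} for a recent account).

The proof in \cite{Zarhin} first sets aside the case where a quotient of two distinct eigenvalues is a root of unity, and removes the eigenvalues $\pm\sqrt q$ from the relation. It then turns nontriviality into a condition on ranks, shows that the linear system belongs to a finite list, and converts a solution into a reduced function. The generation statements require a second argument, based on Gordan's lemma. Dupuy, Kedlaya and Zureick-Brown \cite{DKZ} recast Zarhin's proof and make it effective by means of a version of Siegel's lemma for overdetermined systems. For absolutely simple $X$, they bound generators of the group of relations that hold up to a root of unity. Their bound takes the Newton polygon and the angle rank into account, whereas we make no attempt to optimize $N$.
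\end{rem}

\begin{rem}[The present proof]
We use the same classical facts about $R_X$, but we never solve the linear system or consider its rank. We scale down a given relation and round it (Lemma \ref{key}). A single congruence, supplied by the pigeonhole principle, removes both the rounding error and the root of unity. The new relation is pointwise at most the old one, so it can be subtracted, and all three theorems follow formally. No finite list, no lemma of Siegel or Gordan, and no special treatment of $k$ or of $\pm\sqrt q$ is needed.

The pigeonhole step is a form of Dirichlet's argument for simultaneous approximation. The idea that a good approximation to a vector inherits its linear relations with small coefficients is taken from Frank and Tardos \cite{FT}, who used it in combinatorial optimization. The translation between relations and Tate classes in Section \ref{TateProof} is known \cite{ZarhinK3,Zarhin}; we prove what we use.
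\end{rem}

Section \ref{prelim} lists the classical facts about $R_X$ that we need. Section \ref{MultRel} contains the rounding lemma and the proofs of Theorems \ref{mainRelation} and \ref{generation}(i). Theorems \ref{mainTate} and \ref{generation}(ii) are deduced in Section \ref{TateProof}.

\section{Preliminaries}
\label{prelim}

\begin{sect}
\label{slopes}
{\bf Valuations}. Let $\alpha\in R_X$. The algebraic integers $\alpha$ and $q/\alpha$ have product $q$, so $\alpha^2/q$ is a unit at every prime of $L$ not above $p$.

Let $\PP$ be a prime of $L$ above $p$, with valuation normalized by $\ord_\PP(q)=1$. For the same reason, $0\le\ord_\PP(\alpha)\le1$. We quote the integrality of the Newton polygon of $X$ (\cite{Manin}, \cite[Sect.~9 and 21]{Oort}): {\sl if exactly $m$ of the $2g$ roots of $\mathcal{P}_X$, counted with multiplicity, have valuation $c$, then $mc\in\Z$}. Every $m$ with $1\le m\le 2g$ divides $M$, and therefore
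\begin{equation}
\label{slope}
\ord_\PP(\alpha^2/q)\in[-1,1]\cap\tfrac1M\Z\qquad\text{for all }\alpha\in R_X.
\end{equation}
\end{sect}

\begin{sect}
\label{roots}
{\bf Roots of unity}. By Kronecker's theorem, an algebraic integer all of whose complex conjugates have absolute value $1$ is a root of unity.

Let $w$ be the number of roots of unity in $L$, and let $\varphi$ be Euler's function. Then $\varphi(w)\le[L:\Q]\le M$. Since $\varphi(r)^2\ge r$ for every prime power $r\ne2$, we get
\begin{equation}
\label{wbound}
w\le2\varphi(w)^2\le2M^2.
\end{equation}
\end{sect}

\begin{sect}
\label{trivial}
{\bf Trivial functions}. For $\alpha\in R_X$ let $\delta_\alpha$ be the indicator function of $\{\alpha\}$, and put
$$t_\alpha=\delta_\alpha+\delta_{q/\alpha}.$$
Thus $t_\alpha=2\delta_\alpha$ if $\alpha^2=q$. By \eqref{degree}, the $t_\alpha$ are exactly the nonnegative admissible functions of degree $1$. The definitions may be restated as follows.
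\begin{itemize}
\item[(a)] The trivial functions form the group generated by the $t_\alpha$; in particular, they are admissible. A nonnegative function is trivial if and only if it is a (possibly empty) sum of functions $t_\alpha$.
\item[(b)] A nonzero admissible function $e\ge0$ is reduced if and only if there is no $\alpha$ with $t_\alpha\le e$. In particular, reduced functions are nontrivial.
\end{itemize}
\end{sect}

\section{Short relations between Weil numbers}
\label{MultRel}

\begin{lem}
\label{key}
For every nonzero admissible function $e\ge0$ there is a nonzero admissible function $f$ with
$$0\le f\le e,\qquad\deg(f)\le N.$$
\end{lem}

\begin{proof}
Put $D=2gMw$ and $B=D^{2g}$. By \eqref{wbound}, $gB\le N$. In view of \eqref{degree}, it is enough to find a nonzero admissible $f$ with $0\le f\le e$ and $\max f\le B$. Let $W=\max e$. If $W\le B$, take $f=e$. Assume from now on that $W>B$.

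{\bf Step 1: rounding}. The $B+1$ functions
$$e_j(\alpha)=\lfloor j\,e(\alpha)/W\rfloor\qquad(j=0,1,\dots,B)$$
satisfy $0=e_0\le e_1\le\dots\le e_B\le e$. There are at most $B$ maps $R_X\to\Z/D\Z$, so $e_i\equiv e_j\pmod D$ for some $i<j$. Put
$$f=e_j-e_i,\qquad\lambda=(j-i)/W.$$
Then $0\le f\le e$, and all values of $f$ are divisible by $D$. The number $f(\alpha)-\lambda e(\alpha)$ is a difference of two fractional parts, so
\begin{equation}
\label{close}
|f(\alpha)-\lambda e(\alpha)|<1\qquad\text{for all }\alpha\in R_X.
\end{equation}
The maximum of $\lambda e$ is the integer $j-i$, so \eqref{close} gives $\max f=j-i$. Hence $f\ne0$ and $\max f\le B$.

{\bf Step 2: $f$ is admissible}. Consider
$$\gamma=\prod_{\alpha\in R_X}(\alpha^2/q)^{f(\alpha)/D}\in L^*,$$
in which all exponents are integers. Let $\PP$ be a prime of $L$ above $p$, and write $c_\alpha=\ord_\PP(\alpha^2/q)$. Since $e$ is admissible, \eqref{degree} gives $\prod_\alpha(\alpha^2/q)^{e(\alpha)}=1$, and so $\sum_\alpha e(\alpha)c_\alpha=0$. By \eqref{slope} and \eqref{close},
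$$|\ord_\PP(\gamma)|=\frac1D\,\Bigl|\sum_{\alpha\in R_X}\bigl(f(\alpha)-\lambda e(\alpha)\bigr)c_\alpha\Bigr|<\frac{2g}{D}\le\frac1M.$$
But $\ord_\PP(\gamma)\in\frac1M\Z$ by \eqref{slope}, so $\ord_\PP(\gamma)=0$.

By Subsection \ref{slopes}, $\gamma$ is also a unit at all other primes, so it is an algebraic integer. By Weil's theorem, all its conjugates have absolute value $1$. Kronecker's theorem now gives $\gamma^w=1$. As $w$ divides $D/2$,
$$1=\gamma^{D/2}=q^{-d}\prod_{\alpha\in R_X}\alpha^{f(\alpha)},\qquad\text{where } d=\frac12\sum_{\alpha\in R_X}f(\alpha).$$
Here $d$ is an integer because $D$ is even. Thus $f$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}(i)]
Use induction on the degree. If $e\ne0$, write $e=f+(e-f)$ with $f$ as in Lemma \ref{key}. The function $e-f$ is nonnegative and admissible, and its degree is less than $\deg(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainRelation}]
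Even constant functions are trivial. Adding a large one to the given function, we obtain a nontrivial admissible function that is nonnegative. Among all such functions choose $e$ of least degree.

If $t_\alpha\le e$ for some $\alpha$, then $e-t_\alpha$ is such a function of smaller degree, which is impossible. So $e$ is reduced, by \ref{trivial}(b). By Theorem \ref{generation}(i), $e$ is a sum of nonnegative admissible functions of degree at most $N$. At least one of them is nontrivial, so $\deg(e)\le N$ by minimality.
\end{proof}

\section{Tate classes}
\label{TateProof}

\begin{sect}
{\bf Cohomology of self-products}. Let $n\ge1$, let $\ell\ne p$ be a prime, and put $Y=X^n$ and $\bar Y=Y\times_k\bar k$. We use the following standard facts (\cite[Sect.~15]{Milne}, \cite[Sect.~19 and 21]{Mumford}, \cite{Tate}). The algebra $\HH^*(\bar Y,\Q_\ell)$ is the exterior algebra of $\HH^1(\bar Y,\Q_\ell)$. The Frobenius endomorphism of $Y$ induces an automorphism $\Fr_Y^*$ of this algebra. On $\HH^1$ it is semisimple, with characteristic polynomial $\mathcal{P}_X(t)^n$.

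An $\ell$-adic {\sl Tate class of dimension $2d$} on $Y$ is a $\Gal(\bar k/k)$-invariant element of $\HH^{2d}(\bar Y,\Q_\ell)(d)$. Choose a basis of $\Q_\ell(1)$, and use it to identify this space with $\HH^{2d}(\bar Y,\Q_\ell)$. The inverse of $x\mapsto x^q$ generates $\Gal(\bar k/k)$ topologically, and it acts on the twisted space as $q^{-d}\Fr_Y^*$. So the Tate classes of dimension $2d$ form the $q^d$-eigenspace of $\Fr_Y^*$ in $\HH^{2d}(\bar Y,\Q_\ell)$.

Let $\T$ be the sum of these eigenspaces over all $d$. It is a graded $\Q_\ell$-algebra. Let $\DD\subset\T$ be the graded subalgebra generated by the Tate classes of dimension $2$. By Tate's theorem \cite{Tate}, these are exactly the $\Q_\ell$-linear combinations of classes of divisors on $Y$. Hence $Y$ has an exotic $\ell$-adic Tate class if and only if $\DD\ne\T$.
\end{sect}

\begin{sect}
\label{basis}
{\bf A monomial basis}. Embed $L$ in $\bar\Q_\ell$, and choose an ordered basis $S$ of $\HH^1(\bar Y,\Q_\ell)\otimes\bar\Q_\ell$ consisting of eigenvectors of $\Fr_Y^*$. For $C\subset S$, let $y_C$ be the exterior product of the elements of $C$, and let $e_C(\alpha)$ be the number of elements of $C$ with eigenvalue $\alpha$. The functions of the form $e_C$ are exactly the functions $e$ with $0\le e\le n\cdot\mult_X$.

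The $y_C$ form a basis of $\HH^*(\bar Y,\Q_\ell)\otimes\bar\Q_\ell$. The class $y_C$ has dimension $\sum_\alpha e_C(\alpha)$ and eigenvalue $\prod_\alpha\alpha^{e_C(\alpha)}$. Together with \eqref{degree}, this gives the first of the following properties.
\begin{itemize}
\item[(a)] The $y_C$ with $e_C$ admissible form a basis of $\T\otimes\bar\Q_\ell$.
\item[(b)] A product $y_{C_1}\wedge\dots\wedge y_{C_s}$ vanishes unless the $C_i$ are pairwise disjoint. If they are, it equals $\pm y_C$, where $C=\bigcup C_i$ and $e_C=\sum e_{C_i}$.
\item[(c)] If $e_C=f_1+\dots+f_s$ with all $f_i\ge0$, then $y_C=\pm y_{C_1}\wedge\dots\wedge y_{C_s}$ for some $C_i$ with $e_{C_i}=f_i$.
\end{itemize}
Property (b) is the multiplication rule of an exterior algebra. For (c), distribute the elements of $C$ with eigenvalue $\alpha$ among $C_1,\dots,C_s$ so that $C_i$ receives $f_i(\alpha)$ of them, and apply (b).
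\end{sect}

\begin{lem}
\label{exotic}
There is an exotic $\ell$-adic Tate class on $X^n$ if and only if there is a nontrivial admissible function $e$ with $0\le e\le n\cdot\mult_X$.
\end{lem}

\begin{proof}
By \ref{basis}(a), the algebra $\DD\otimes\bar\Q_\ell$ is generated by those $y_C$ for which $e_C$ is one of the $t_\alpha$. By \ref{basis}(b,c) and \ref{trivial}(a), it is therefore spanned by the $y_C$ with $e_C$ trivial. Comparing with \ref{basis}(a), we see that $\DD\ne\T$ if and only if some $e_C$ is admissible and nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTate}]
Lemma \ref{exotic} provides a nontrivial admissible function. By Theorem \ref{mainRelation}, there is then a reduced function $e$ of degree at most $N$. It is nontrivial by \ref{trivial}(b), and \eqref{degree} gives
$$0\le e\le2N\le2N\cdot\mult_X.$$
Now apply Lemma \ref{exotic} with $2N$ and $l$ in place of $n$ and $\ell$.
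\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}(ii)]
Let $\T'\subset\T$ be the subalgebra generated by the Tate classes of dimension at most $2N$. Suppose that $e_C$ is admissible. By Theorem \ref{generation}(i) and \ref{basis}(c), $\pm y_C$ is a product of classes $y_{C_i}$ with $e_{C_i}$ admissible of degree at most $N$. By \ref{basis}(a), it follows that $\T'\otimes\bar\Q_\ell=\T\otimes\bar\Q_\ell$, and so $\T'=\T$.
\end{proof}

\end{document}
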